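\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\cF}{\mathcal F_p}
\newcommand{\cI}{\mathcal I_p}
\newcommand{\cJ}{\mathcal J_p}
\newcommand{\cK}{\mathcal K_p}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\toweak}{\overset{w}{\underset{n\to\infty}\longrightarrow}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Intrinsic volumes of $\ell_p$-balls by one change of variables]
{Intrinsic volumes and curvature measures of $\ell_p$-balls by one change of variables}
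\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kabluchko, Marynych and Prochno expressed the intrinsic volumes of weighted
$\ell_p$-balls, $1<p<\infty$, as one-dimensional integrals. We derive their
formula from the Steiner formula by the change of variables
\[
(x,t)\mapsto\bigl(x+t\nabla F(x),\,F(x)\bigr),
\qquad F(x)=|a_1x_1|^p+\dots+|a_nx_n|^p .
\]
The proof uses no principal curvatures, no surface integrals and no coarea
formula. It also shows that every normalized curvature measure of the unit
$\ell_p$-ball is the radial projection of a mixture of product measures. As a
consequence, the Maxwell--Poincar\'e--Borel laws of the same authors follow from
Chebyshev's inequality, in one argument that covers all index sequences with
$j(n)/n\to\alpha\in[0,1]$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The unit balls $\B_p^n=\{x\in\R^n:|x_1|^p+\dots+|x_n|^p\le1\}$ are among the
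few high-dimensional convex bodies for which exact computations are possible.
The usual reason is that the weight $e^{-|x_1|^p-\dots-|x_n|^p}$ turns integrals
over them into products. This note shows how to make the same principle work
directly for intrinsic volumes and curvature measures.

The intrinsic volumes $V_0(K),\dots,V_n(K)$ of a convex body $K\subset\R^n$ are
defined by the Steiner formula
\[
\Vol_n(K+\rho\B_2^n)=\sum_{m=0}^n\kappa_m\rho^mV_{n-m}(K),
\qquad \rho\ge0,\qquad \kappa_m=\frac{\pi^{m/2}}{\Gamma(1+\frac m2)};
\]
see~\cite[Section~4.2]{Schneider}. Closed expressions have been found for
crosspolytopes~\cite{BetkeHenk} and ellipsoids~\cite{GSZ}, among other bodies.
Kabluchko, Marynych and Prochno~\cite{KMP} obtained one for all weighted
$\ell_p$-balls with $1<p<\infty$. They compute the principal curvatures, show
that the singular part of the boundary carries no curvature, and write the
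curvature measures as surface integrals. They then evaluate these integrals by
the coarea formula and a gamma integral. Sadok~\cite[Section~3]{Sadok} shortened
the first two stages and extended the method to Orlicz balls, keeping the same
outline.

We replace all these stages by one computation in $\R^{n+1}$. Take the function
$e^{-\operatorname{dist}(y,K_s)^2/\eps^2}$, where $K_s=\{F\le s\}$ is a dilate
of the ball, and integrate it against $e^{-s}\,dy\,ds$ over $y\notin K_s$. By the
Steiner formula, the result is a generating polynomial in $\eps$ for the
intrinsic volumes. After the substitution $y=x+t\nabla F(x)$, $s=F(x)$, the same
integrand is a sum of products of functions of single coordinates. The formula
follows by comparing coefficients.

The ingredients have a history. The Gaussian distance integral is Hadwiger's
representation of the Wills functional~\cite{Hadwiger}. The map
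$x\mapsto x+t\nabla F(x)$ underlies Colesanti's Steiner formula for convex
functions~\cite{Colesanti}. The integration over the levels $s$ occurs
in~\cite{KMP,Sadok}, and our Jacobian has the same form as the bordered
determinant that yields the principal curvatures in~\cite[Proposition~4.1]{KMP}.
The fact that normal rays preserve the coordinate hyperplanes is also used
in~\cite{Sadok}. Our contribution is to combine these in a way that makes the
differential geometry of the boundary unnecessary, and to deduce the limit laws
from the resulting probabilistic representation.

Sections~\ref{sec:volumes} and~\ref{sec:curvature} state the results on
intrinsic volumes and on curvature measures. The exact formulas are proved in
Section~\ref{sec:exact} and the limit theorem in Section~\ref{sec:limit}. The only
theorem of convex geometry that we quote is the local Steiner
formula~\eqref{eq:steiner}. We do not revisit the asymptotic formulas for
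$V_{j(n)}(\B_p^n)$, which are derived in~\cite{KMP} from the exact formula by
Laplace's method.

\section{Main results on intrinsic volumes}\label{sec:volumes}

Throughout, $1<p<\infty$ and $n\ge2$. For weights
$a=(a_1,\dots,a_n)\in(0,\infty)^n$ put
\[
F(x):=\sum_{k=1}^n|a_kx_k|^p,\qquad \B_p^n(a):=\{x\in\R^n:F(x)\le1\}.
\]
For $\gamma>-1$ and $\theta\ge0$ let
\[
w_{\gamma,\theta}(z):=|z|^\gamma e^{-|z|^p-\theta|z|^{2p-2}},
\qquad
\cF(\theta;\gamma):=\int_\R w_{\gamma,\theta}(z)\,dz,
\]
and, in the notation of~\cite{KMP},
\[
\cI(\theta):=\cF(\theta;0),\qquad
\cJ(\theta):=\cF(\theta;p-2),\qquad
\cK(\theta):=\cF(\theta;2p-2).
\]
Given $j\in\{0,\dots,n-1\}$, we always write $m=n-j$. We denote by
$\mathcal P_m$ the set of pairs $(i,I)$ with $i\in\{1,\dots,n\}$,
$I\subseteq\{1,\dots,n\}\setminus\{i\}$ and $|I|=m-1$. Finally, we set
\[
c_m:=\frac{p(p-1)^{m-1}}{2\pi^{m/2}}.
\]
The following statement comprises Theorems~2.1 and~2.7 of~\cite{KMP}.

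\begin{theorem}[Intrinsic volumes of weighted $\ell_p$-balls]\label{theo:volumes}
For all $a\in(0,\infty)^n$ and $j\in\{0,\dots,n-1\}$,
\begin{multline}\label{eq:weighted}
V_j(\B_p^n(a))=\frac{c_m}{\Gamma(1+\frac jp)}\sum_{(i,I)\in\mathcal P_m}
\int_0^\infty\theta^{\frac m2-1}\,a_i\cK(a_i^2\theta)\\
\times\prod_{k\in I}a_k\cJ(a_k^2\theta)
\prod_{k\notin I\cup\{i\}}a_k^{-1}\cI(a_k^2\theta)\,d\theta .
\end{multline}
In particular,
\begin{equation}\label{eq:unweighted}
V_j(\B_p^n)=\frac{p(p-1)^{m-1}\binom nj}{\kappa_m\Gamma(1+\frac jp)\Gamma(\frac m2)}
\int_0^\infty\theta^{\frac m2-1}\,\cI(\theta)^j\,\cJ(\theta)^{m-1}\,\cK(\theta)\,d\theta .
\end{equation}
\end{theorem}

\begin{example}[$p=2$]
Here $\mathcal I_2(\theta)=\mathcal J_2(\theta)=\sqrt\pi\,(1+\theta)^{-1/2}$ and
$\mathcal K_2(\theta)=\frac12\sqrt\pi\,(1+\theta)^{-3/2}$. The integral
in~\eqref{eq:unweighted} is a beta integral with value
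$\frac12\kappa_n\Gamma(\frac m2)\Gamma(1+\frac j2)$, which gives the familiar
$V_j(\B_2^n)=\binom nj\kappa_n/\kappa_{n-j}$.
\end{example}

\section{Main results on curvature measures}\label{sec:curvature}

\subsection{Curvature measures}
Write $\|\cdot\|$ for the Euclidean norm and $\Pi_K(y)$ for the point of a convex
body $K$ nearest to $y$. The local Steiner formula
(\cite{Federer}, \cite[Section~4.2]{Schneider}) states that there are finite
Borel measures $\Phi_0(K,\cdot),\dots,\Phi_{n-1}(K,\cdot)$ on $\partial K$, the
curvature measures, such that
\begin{equation}\label{eq:steiner}
\Vol_n\bigl\{y\notin K:\ \Pi_K(y)\in B,\ \|y-\Pi_K(y)\|\le\rho\bigr\}
=\sum_{m=1}^n\kappa_m\rho^m\,\Phi_{n-m}(K,B)
\end{equation}
for all Borel sets $B\subseteq\partial K$ and all $\rho\ge0$. It follows that
$\Phi_j(K,\partial K)=V_j(K)$ and that $\Phi_j(rK,rB)=r^j\Phi_j(K,B)$ for $r>0$.

To a pair $(i,I)\in\mathcal P_m$ we attach the exponents
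\begin{equation}\label{eq:exponents}
\gamma_i=2p-2,\qquad \gamma_k=p-2\quad(k\in I),\qquad
\gamma_k=0\quad(k\notin I\cup\{i\}).
\end{equation}
Everything in this note is deduced from the next identity. Its versions for the
test functions $h(x)=\prod_k|x_k|^{\lambda_k}$ are the moment formulas
of~\cite[Proposition~4.10]{KMP}.

\begin{theorem}[Curvature measures in product form]\label{theo:product}
Let $K=\B_p^n(a)$ and $j\in\{0,\dots,n-1\}$. For every bounded Borel function
$h:\R^n\to[0,\infty)$,
\begin{multline}\label{eq:product}
\int_0^\infty s^{j/p}e^{-s}\int_{\partial K}h(s^{1/p}u)\,\Phi_j(K,du)\,ds\\
=c_m\sum_{(i,I)\in\mathcal P_m}\Bigl(\prod_{k\in I\cup\{i\}}a_k^2\Bigr)
\int_0^\infty\theta^{\frac m2-1}\int_{\R^n}h(x)
\prod_{k=1}^n w_{\gamma_k,a_k^2\theta}(a_kx_k)\,dx\,d\theta .
\end{multline}
\end{theorem}

For the unweighted ball this gives an analogue of the representation of the cone
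measure due to Schechtman and Zinn~\cite{SZ} and to Rachev and
R\"uschendorf~\cite{RR}.

\begin{corollary}[Probabilistic representation]\label{cor:representation}
Let $j\in\{0,\dots,n-1\}$. Let $\Theta>0$ have a density proportional to
$\theta^{\frac m2-1}\cI(\theta)^j\cJ(\theta)^{m-1}\cK(\theta)$, and let $(i,I)$ be
uniform on $\mathcal P_m$ and independent of $\Theta$. Given $\Theta$ and $(i,I)$,
let $Y_1,\dots,Y_n$ be independent, with $Y_k$ having a density proportional to
$w_{\gamma_k,\Theta}$. Put $Y=(Y_1,\dots,Y_n)$. Then $Y/\|Y\|_p$ has the law
$\Phi_j(\B_p^n,\cdot)/V_j(\B_p^n)$ and is independent of $\|Y\|_p^p$, which is
gamma distributed with shape $1+j/p$ and scale $1$.
\end{corollary}

\subsection{Maxwell--Poincar\'e--Borel laws}
A fixed number of coordinates of a random point on $\partial\B_p^n$ become
independent and $p$-Gaussian after rescaling. This holds under the cone
measure~\cite{RR} and under the surface measure~\cite{Mogulskii,NaorRomik}.
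Theorem~3.1 of~\cite{KMP} identifies the corresponding limit under $\Phi_{j(n)}$
in three regimes: $j(n)/n\to\alpha\in(0,1)$, constant $j(n)$, and constant
$n-j(n)$. Each regime has its own Laplace analysis there. The next theorem
contains all three and puts no restriction on $j(n)$ when $\alpha=0$ or
$\alpha=1$.

\begin{theorem}[Maxwell--Poincar\'e--Borel laws]\label{theo:maxwell}
Let $j(n)\in\{0,\dots,n-1\}$ satisfy $j(n)/n\to\alpha\in[0,1]$. Let
$X_n=(X_{1;n},\dots,X_{n;n})$ have the law
$\Phi_{j(n)}(\B_p^n,\cdot)/V_{j(n)}(\B_p^n)$, and fix $r\in\N$.
\begin{itemize}
\item[(i)] If $\alpha\in(0,1]$, then the equation
\begin{equation}\label{eq:theta}
\theta\,\frac{\cJ(\theta)}{\cI(\theta)}=\frac{(1-\alpha)p}{2(p-1)\alpha}
\end{equation}
has exactly one solution $\theta_{p,\alpha}\in[0,\infty)$, and
\[
n^{1/p}(X_{1;n},\dots,X_{r;n})\toweak(p/\alpha)^{1/p}(\xi_1,\dots,\xi_r),
\]
where $\xi_1,\dots,\xi_r$ are independent with density
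\[
f_{p,\alpha}(u)=\alpha\,\frac{w_{0,\theta_{p,\alpha}}(u)}{\cI(\theta_{p,\alpha})}
+(1-\alpha)\,\frac{w_{p-2,\theta_{p,\alpha}}(u)}{\cJ(\theta_{p,\alpha})}.
\]
In particular, $\theta_{p,1}=0$ and $f_{p,1}(u)=e^{-|u|^p}/(2\Gamma(1+\frac1p))$.
\item[(ii)] If $\alpha=0$, then
\[
n^{1/p}(X_{1;n},\dots,X_{r;n})\toweak p^{1/p}(\eta_1,\dots,\eta_r),
\]
where $\eta_1,\dots,\eta_r$ are independent with density
\[
g_p(u)=\frac{(p-1)\sqrt{\lambda_0}}{\sqrt\pi}\,|u|^{p-2}e^{-\lambda_0|u|^{2p-2}},
\qquad
\lambda_0:=\Biggl(\frac{p\,\Gamma\bigl(\frac{2p-1}{2p-2}\bigr)}{\sqrt\pi}\Biggr)^{\frac{2p-2}{p}}.
\]
\end{itemize}
\end{theorem}

\section{Proofs: Exact formulas}\label{sec:exact}

\subsection{The change of variables}

\begin{proof}[Proof of Theorem~\ref{theo:product}]
Denote the left and right sides of~\eqref{eq:product} by $L_m$ and $R_m$. For
$s>0$ put $K_s:=\{F\le s\}=s^{1/p}K$. We compute in two ways the integral
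\[
A(\eps):=\int_0^\infty e^{-s}\int_{\R^n\setminus K_s}h(\Pi_{K_s}(y))\,
e^{-\|y-\Pi_{K_s}(y)\|^2/\eps^2}\,dy\,ds,\qquad\eps>0.
\]
All integrands are non-negative, so the order of integration is immaterial.

\medskip\noindent\textit{Step 1: The Steiner formula.}
By~\eqref{eq:steiner}, the map $y\mapsto(\Pi_{K_s}(y),\|y-\Pi_{K_s}(y)\|)$ sends
Lebesgue measure on $\R^n\setminus K_s$ to
$\sum_{m=1}^n\Phi_{n-m}(K_s,dx)\,m\kappa_m\rho^{m-1}d\rho$. Since
$\int_0^\infty e^{-\rho^2/\eps^2}m\kappa_m\rho^{m-1}d\rho=\pi^{m/2}\eps^m$, the
scaling property of the curvature measures gives
\begin{equation}\label{eq:first}
A(\eps)=\sum_{m=1}^n\pi^{m/2}\eps^mL_m<\infty .
\end{equation}

\medskip\noindent\textit{Step 2: The substitution.}
The function $F$ is convex and $C^1$, and $\nabla F(x)\neq0$ for $x\ne0$. Hence the
outer normals of $K_s$ at a boundary point $x$ are the vectors $t\nabla F(x)$,
$t>0$. In other words, for $s>0$,
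\[
y\notin K_s\ \text{ and }\ \Pi_{K_s}(y)=x
\quad\Longleftrightarrow\quad
F(x)=s\ \text{ and }\ y=x+t\nabla F(x)\ \text{ for some }t>0,
\]
and this $t$ is unique. Therefore
\[
(x,t)\mapsto(y,s)=\bigl(x+t\nabla F(x),F(x)\bigr)
\]
is a bijection from $(\R^n\setminus\{0\})\times(0,\infty)$ onto
$\{(y,s):0<s<F(y)\}$, which is the domain of integration in $A(\eps)$.

The partial derivative $\partial_kF(x)$ has the sign of $x_k$, so $y_k=0$ if and
only if $x_k=0$. We may thus discard the null sets $\{x_1\cdots x_n=0\}$ and
$\{y_1\cdots y_n=0\}$, and we are left with a smooth bijection between open sets.
Put $v_k=\partial_kF(x)$ and $d_k=1+t\,\partial_k^2F(x)\ge1$. The Hessian of $F$
is diagonal, so the Jacobian matrix is
\[
\begin{pmatrix}\operatorname{diag}(d_1,\dots,d_n)&v\\ v^{\top}&0\end{pmatrix}.
\]
Subtracting $v_k/d_k$ times the $k$-th row from the last row, for each $k$, makes
it triangular. Its determinant is therefore
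$-\sum_iv_i^2\prod_{k\ne i}d_k\neq0$, and
\begin{equation}\label{eq:second}
A(\eps)=\int_0^\infty\!\!\int_{\R^n}h(x)\,e^{-F(x)-t^2\|\nabla F(x)\|^2/\eps^2}
\sum_{i=1}^n(\partial_iF(x))^2\prod_{k\ne i}\bigl(1+t\,\partial_k^2F(x)\bigr)\,dx\,dt .
\end{equation}

\medskip\noindent\textit{Step 3: Comparing coefficients.}
We have
\[
(\partial_kF(x))^2=p^2a_k^2|a_kx_k|^{2p-2},\qquad
\partial_k^2F(x)=p(p-1)a_k^2|a_kx_k|^{p-2}.
\]
Multiplying out, we see that the sum in~\eqref{eq:second} equals
\[
\sum_{m=1}^np^{m+1}(p-1)^{m-1}t^{m-1}\sum_{(i,I)\in\mathcal P_m}
\Bigl(\prod_{k\in I\cup\{i\}}a_k^2\Bigr)\prod_{k=1}^n|a_kx_k|^{\gamma_k}.
\]
Now set $t=\eps\sqrt\theta/p$. The exponential in~\eqref{eq:second} becomes
$\prod_kw_{0,a_k^2\theta}(a_kx_k)$, and
\[
p^{m+1}(p-1)^{m-1}t^{m-1}\,dt=\pi^{m/2}\eps^m\,c_m\,\theta^{\frac m2-1}\,d\theta .
\]
Thus $A(\eps)=\sum_{m=1}^n\pi^{m/2}\eps^mR_m$. The $R_m$ are non-negative, hence
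finite by~\eqref{eq:first}. The two polynomials agree for all $\eps>0$, so
$L_m=R_m$ for every $m$.
\end{proof}

\subsection{Intrinsic volumes and the probabilistic representation}

\begin{proof}[Proof of Theorem~\ref{theo:volumes}]
Take $h\equiv1$ in~\eqref{eq:product}. The left side is $\Gamma(1+\frac jp)V_j(K)$.
On the right, the integral over $\R^n$ is
$\prod_ka_k^{-1}\cF(a_k^2\theta;\gamma_k)$. This proves~\eqref{eq:weighted}. If all
$a_k=1$, the $m\binom nj$ summands coincide, and~\eqref{eq:unweighted} follows from
$2\pi^{m/2}=m\kappa_m\Gamma(\frac m2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:representation}]
Let all $a_k=1$ and divide~\eqref{eq:product} by its value at $h\equiv1$. The left
side becomes $\E h(G^{1/p}X)$, where $X$ has the law
$\Phi_j(\B_p^n,\cdot)/V_j(\B_p^n)$ and $G$ is an independent gamma variable with
shape $1+j/p$. The right side becomes $\E h(Y)$, because
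$\prod_k\cF(\theta;\gamma_k)=\cI(\theta)^j\cJ(\theta)^{m-1}\cK(\theta)$ for every
pair $(i,I)$. So $Y$ and $G^{1/p}X$ have the same law, and $\|X\|_p=1$.
\end{proof}

\begin{remark}[Orlicz balls]
Homogeneity served only to express $\Phi_j(K_s,\cdot)$ through $\Phi_j(K,\cdot)$.
Let $F(x)=\sum_k\varphi(x_k)$, where $\varphi\in C^1(\R)\cap C^2(\R\setminus\{0\})$
is even, convex and vanishes only at $0$. The same three steps, with $h\equiv1$,
the weight $e^{-\lambda s}$ and $t=\eps\sqrt\theta$, give Sadok's
formula~\cite[Proposition~3.1]{Sadok} for
$\int_0^\infty e^{-\lambda s}V_j(\{F\le s\})\,ds$.
\end{remark}

\section{Proofs: Asymptotic results}\label{sec:limit}

By Corollary~\ref{cor:representation}, it remains to find the limit of the mixing
variable $\Theta$. We do not need its density for this. The law of $\|Y\|_p^p$ is
known, and only one value of $\Theta$ is compatible with it.

\subsection{Setup}
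Fix $\alpha\in[0,1]$. When $\alpha=0$ the variable $\Theta$ escapes to infinity, so
we pass to a compact parameter range. For $\tau\in[0,1]$ and
$\gamma\in\{0,p-2,2p-2\}$, let $q_{\gamma,\tau}$ be the probability density on $\R$
proportional to
\[
|z|^\gamma e^{-(1-\tau)|z|^p-\tau|z|^{2p-2}}.
\]
The exponential is at most $e^{-\min\{|z|^p,|z|^{2p-2}\}}$. By dominated
convergence, $q_{\gamma,\tau}$ depends continuously on $\tau\in[0,1]$ in $L^1(\R)$,
and its absolute moments of orders $p$ and $2p$ are continuous, hence bounded. Put
\[
q_\tau:=\alpha\,q_{0,\tau}+(1-\alpha)\,q_{p-2,\tau},\qquad
M(\tau):=\int_\R|z|^pq_\tau(z)\,dz>0.
\]
The function $\theta(\tau):=\tau(1-\tau)^{-(2p-2)/p}$ is an increasing bijection
from $[0,1)$ onto $[0,\infty)$. For $\tau<1$,
\begin{equation}\label{eq:scaling}
Z\text{ has density }q_{\gamma,\tau}
\quad\Longleftrightarrow\quad
(1-\tau)^{1/p}Z\text{ has density }
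\frac{w_{\gamma,\theta(\tau)}}{\cF(\theta(\tau);\gamma)}.
\end{equation}
A mean condition like the one in the next lemma also appears among the optimality
equations of~\cite[Theorem~2.1]{Sadok}.

\begin{lemma}[The limiting parameter]\label{lem:root}
The equation $(1-\tau)M(\tau)=\alpha/p$ has exactly one solution $\tau_*\in[0,1]$.
If $\alpha=0$, then $\tau_*=1$. If $\alpha>0$, then $\tau_*<1$ and $\theta(\tau_*)$
is the unique solution of~\eqref{eq:theta} in $[0,\infty)$.
\end{lemma}

\begin{proof}
The case $\alpha=0$ is clear since $M>0$. Let $\alpha>0$, so that $\tau=1$ is not a
solution. For $\tau<1$ write $\theta=\theta(\tau)$. Integrating the derivative of
$z\,w_{0,\theta}(z)$ over $\R$ gives
$\cI(\theta)=p\,\cF(\theta;p)+(2p-2)\theta\,\cK(\theta)$. Together
with~\eqref{eq:scaling}, this yields
\[
(1-\tau)M(\tau)
=\alpha\frac{\cF(\theta;p)}{\cI(\theta)}+(1-\alpha)\frac{\cK(\theta)}{\cJ(\theta)}
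=\frac\alpha p+\frac{\cK(\theta)}{\cJ(\theta)}
\Bigl(1-\alpha-\frac{2(p-1)\alpha}{p}\cdot\frac{\theta\cJ(\theta)}{\cI(\theta)}\Bigr).
\]
So our equation is equivalent to~\eqref{eq:theta}. The function $\cI$ is
decreasing. The substitution $v=\sqrt\theta\,|z|^{p-1}$ shows that
\[
\sqrt\theta\,\cJ(\theta)=\frac2{p-1}\int_0^\infty
e^{-v^2-(v/\sqrt\theta)^{p/(p-1)}}\,dv
\]
is increasing. Hence the continuous function
$\theta\cJ(\theta)/\cI(\theta)=\sqrt\theta\cdot\sqrt\theta\,\cJ(\theta)/\cI(\theta)$
increases strictly from $0$ to $\infty$, and~\eqref{eq:theta} has exactly one
solution.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:maxwell}}
Take $\Theta$, $(i,I)$ and $Y$ from Corollary~\ref{cor:representation} with
$j=j(n)$. Define $T_n\in(0,1)$ by $\theta(T_n)=\Theta$, and put
\[
Z:=(1-T_n)^{-1/p}\,Y,\qquad S_n:=\frac1n\sum_{k=1}^n|Z_k|^p .
\]
We may assume that $X_n=Y/\|Y\|_p$, that is, $n^{1/p}X_n=S_n^{-1/p}Z$.
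By~\eqref{eq:scaling}, given $T_n$ and $(i,I)$, the variables $Z_k$ are independent
with densities $q_{\gamma_k,T_n}$.

\medskip\noindent\textit{Step 1: Convergence of $T_n$ and $S_n$.}
Condition on $T_n$ and $(i,I)$. By~\eqref{eq:exponents} and the boundedness of the
moments, $S_n$ has mean $M(T_n)+O(|j(n)/n-\alpha|+1/n)$ and variance $O(1/n)$, with
constants depending only on $p$. Chebyshev's inequality gives $S_n-M(T_n)\to0$ in
probability.

On the other hand, $n(1-T_n)S_n=\|Y\|_p^p$ is a gamma variable whose mean and
variance both equal $1+j(n)/p$. So $(1-T_n)S_n\to\alpha/p$, and therefore
$(1-T_n)M(T_n)\to\alpha/p$, in probability. By Lemma~\ref{lem:root} and
compactness, the continuous function $|(1-\tau)M(\tau)-\alpha/p|$ on $[0,1]$ is
bounded away from $0$ outside any neighborhood of $\tau_*$. We conclude that
$T_n\to\tau_*$ and $S_n\to M(\tau_*)$ in probability.

\medskip\noindent\textit{Step 2: Convergence of the coordinates.}
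The exponents $\gamma_1,\dots,\gamma_r$ are independent of $T_n$. They are drawn
without replacement from a list of $j(n)$ entries $0$, $n-j(n)-1$ entries $p-2$,
and one entry $2p-2$. In the limit they are independent, each drawn from the two
values $0$ and $p-2$ with probabilities $\alpha$ and $1-\alpha$. Since
$T_n\to\tau_*$ and $q_{\gamma,\tau}$ is continuous in $\tau$, the vector
$(Z_1,\dots,Z_r)$ converges weakly to a vector $(\zeta_1,\dots,\zeta_r)$ of
independent variables with density $q_{\tau_*}$. By Slutsky's lemma,
\[
n^{1/p}(X_{1;n},\dots,X_{r;n})\toweak M(\tau_*)^{-1/p}(\zeta_1,\dots,\zeta_r).
\]

\medskip\noindent\textit{Step 3: Identifying the limit.}
If $\alpha>0$, then $M(\tau_*)^{-1/p}=(p/\alpha)^{1/p}(1-\tau_*)^{1/p}$ by
Lemma~\ref{lem:root}, and $\xi_k:=(1-\tau_*)^{1/p}\zeta_k$ has the density
$f_{p,\alpha}$ by~\eqref{eq:scaling}. This proves~(i). If $\alpha=0$, then
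$\tau_*=1$ and
\[
q_1(z)=\frac{p-1}{\sqrt\pi}\,|z|^{p-2}e^{-|z|^{2p-2}},\qquad
M(1)=\frac1{\sqrt\pi}\,\Gamma\Bigl(\frac{2p-1}{2p-2}\Bigr).
\]
Since $(pM(1))^{(2p-2)/p}=\lambda_0$, the variable $\eta_k:=(pM(1))^{-1/p}\zeta_k$
has the density $g_p$. This proves~(ii).\hfill$\Box$

\end{document}
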